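\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathscr{P}}
\def\Pb{\overline{\mathscr{P}}}
\def\CC{\mathscr{C}}
\def\NN{\mathscr{N}}
\def\OO{\mathscr{O}}
\def\SL{\mathscr{S}}
\def\EE{\mathsf{E}}
\def\lam{\lambda}
\def\eps{\varepsilon}
\def\1{\mathbf{1}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Equidecomposability by translates along a subgroup]
{Equidecomposability of polytopes by translates along an arbitrary subgroup}
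\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hadwiger functionals characterize equidecomposability of
polytopes by translations from any spanning subgroup of $\R^d$ of rank at most
$d+1$, and that for $d\geq2$ this can fail in every larger finite rank. For an
arbitrary subgroup we give an algebraic condition for completeness of these
functionals, which is sufficient and, up to torsion at primes less than $d$,
also necessary. As an application we characterize the bounded remainder
polytopes in every dimension.
\end{abstract}

\maketitle

% =========================================================

\section{Introduction}

In this paper a \emph{polytope} is any finite union of $d$-dimensional
simplices in $\R^d$. Neither convexity nor connectedness is assumed.

Let $L$ be a subgroup of $\R^d$. Its \emph{rank} is the dimension of its
rational span. Two polytopes $A,B$ are \emph{$L$-equidecomposable} if $A$ can be
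cut into finitely many polytopes with disjoint interiors, whose translates by
suitable vectors from $L$ form such a dissection of $B$.

\subsection{}
An \emph{$r$-flag} $\Phi$, $0\leq r\leq d$, is a sequence of affine subspaces
$V_r\subset\dots\subset V_d=\R^d$ with $\dim V_j=j$, together with a choice of a
positive side of $V_j$ in $V_{j+1}$ for each $j<d$. Let $A$ be a convex polytope.
If every $V_j$ is the affine hull of a face $F_j$ of $A$, put
\[
\omega_\Phi(A)=\eps_r\cdots\eps_{d-1}\Vol_r(F_r),
\]
where $\eps_j=\pm1$ records the side of $V_j$ on which $F_{j+1}$ lies. Otherwise
put $\omega_\Phi(A)=0$. This function extends additively to all polytopes. The
\emph{Hadwiger functional} of $\Phi$ is
\[
H_\Phi(A,L)=\sum_\Psi\omega_\Psi(A),
\]
the sum being over the distinct translates $\Psi$ of $\Phi$ by vectors from $L$.
For $r=d$ it is the volume of $A$.

These functionals take equal values on $L$-equidecomposable polytopes. We call
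them \emph{complete for $L$} if, conversely, any two polytopes on which they all
agree are $L$-equidecomposable. Our subject is the following question:

\emph{For which subgroups $L$ of $\R^d$ are the Hadwiger functionals complete?}

For $L=\R^d$ completeness is due to Hadwiger and Glur \cite{HG51} when $d=2$, to
Hadwiger \cite{Had68} when $d=3$, and to Jessen and Thorup \cite{JT78} and Sah
\cite{Sah79} in general. Grepstad and Lev introduced the functionals for proper
subgroups, and asked whether they are complete \cite[Section 7.1]{GL15}. Lev and
Liu \cite{LL19} proved that they are when $L$ is a lattice, and left the general
case open.

\subsection{}
We show that the answer to the question from \cite{GL15} is negative, and we
find the exact rank at which completeness first fails.

\begin{thm}\label{thmPos}
The Hadwiger functionals are complete for $L$ in each of the following cases:
\begin{enumerate}
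\item $\rank L\leq\dim\spn L+1$;
\item $L$ is closed;
\item $L$ is generated by the columns of a $d\times n$ matrix, $n\geq d$, whose
$d\times d$ minors are linearly independent over $\Q$.
\end{enumerate}
\end{thm}

Each of the three cases contains the lattices. The condition in (iii) holds for
almost every matrix.

\begin{thm}\label{thmNeg}
Let $d\geq2$.
\begin{enumerate}
\item For every $n\geq d+2$ there are a dense subgroup $L\cong\Z^n$ of $\R^d$ and
two parallelepipeds which have the same Hadwiger functionals, but are not
$L$-equidecomposable.
\item There are a subgroup $L\cong\Z^{d+2}$ spanning $\R^d$ and two polytopes which
are not $L$-equidecomposable, although every real-valued additive $L$-invariant
function takes the same value on both.
\end{enumerate}
\end{thm}

\subsection{}
The group that motivated the question is $L=\Z\alpha+\Z^d$, where
$1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\Q$. A polytope $A$ is a
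\emph{bounded remainder set} for $\alpha$ if the discrepancy
\[
\sum_{k=0}^{n-1}\sum_{m\in\Z^d}\chi_A(x+k\alpha+m)-n\Vol_d(A)
\]
is bounded uniformly in $n$ and almost every $x$. The condition in the next
theorem was shown to be necessary in \cite[Theorem 5.1]{GL15}. That paper also
characterizes the convex bounded remainder polygons. We obtain sufficiency for
all polytopes, in every dimension.

\begin{thm}\label{thmBRS}
A polytope $A\subset\R^d$ is a bounded remainder set for $\alpha$ if and only if
$H_\Phi(A,\Z\alpha+\Z^d)=0$ for all $r$-flags $\Phi$ with $r<d$.
\end{thm}

For recent work on bounded remainder sets, and on the difference between
measurable and polytopal pieces in an equidecomposition, see \cite{EGKL25}.

\subsection{}
We now let $L$ be arbitrary. The \emph{polytope group} $\P^d$ consists of the
integer combinations of indicator functions of polytopes, modulo null sets. We
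write $P\equiv P'$ if $P-P'$ is an integer combination of functions
$\chi_{A+\lam}-\chi_A$ with $\lam\in L$.

\begin{thm}\label{thmCanc}
For every subgroup $L$, two polytopes $A,B$ are $L$-equidecomposable if and only
if $\chi_A\equiv\chi_B$.
\end{thm}

For dense groups this follows from Zylev's cancellation argument \cite{Zyl65},
and for lattices it is contained in \cite{LL19}. The groups that are neither
dense nor discrete require a different proof.

Let $\NN$ be the group of classes, modulo $\equiv$, of the elements of $\P^d$ on
which all the Hadwiger functionals vanish. By Theorem \ref{thmCanc},
\emph{completeness is equivalent to $\NN=0$}. (If $L\neq\{0\}$ then every class has
the form $\chi_A-\chi_B$, since pieces can be moved apart. If $L=\{0\}$ then both
properties hold.)

\subsection{}\label{secObs}
Our main result compares $\NN$ with groups defined by multilinear algebra. For a
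linear subspace $W$ put $L_W=L\cap W$, and
\[
K^q(W)=\ker\big(\Lambda^q_{\Z}L_W\longrightarrow\Lambda^q_{\R}W\big).
\]
When $\dim W=q$, this is the group of integer relations between the signed
volumes of parallelepipeds spanned by vectors from $L_W$.

Suppose that $M$ assigns an abelian group $M(W)$ to each linear subspace, with
compatible homomorphisms $M(W)\to M(W')$ for $W\subset W'$. Let $U$ be a linear
subspace of dimension $n$. For $0\leq r\leq n$, let $Z^r(U;M)$ be the group of
finitely supported functions $\xi$ on the sequences of linear subspaces
$W_r\subset\dots\subset W_n=U$, $\dim W_j=j$, such that
\begin{equation}\label{eqZ}
\xi(W_r,\dots,W_n)\in M(W_r),\qquad
\sum_{W_j}\xi(W_r,\dots,W_n)=0\quad(r<j<n).
\end{equation}
In each sum only $W_j$ varies. For other values of $r$ put $Z^r=0$. Summation
over $W_r$ is a map $\delta:Z^r\to Z^{r+1}$, and $\delta^2=0$ by \eqref{eqZ}. We define
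the \emph{obstruction groups}
\[
\OO_q(U)=\frac{\{\xi\in Z^q(U;K^q):\delta\xi=0\}}{\delta Z^{q-1}(U;K^q)}.
\]
They vanish unless $2\leq q\leq n$. The top one, $\OO_n(U)$, is the quotient of
$K^n(U)$ by the products $v_1\wedge\dots\wedge v_n$ of vectors that are linearly
dependent over $\R$.

We call $U$ \emph{admissible} if either $U=\R^d$ or $U+L\neq\R^d$. When $L$ is
countable, every subspace is admissible.

\begin{thm}\label{thmMain}
Let $L$ be any subgroup of $\R^d$, and let $R$ be a subring of $\Q$.
\begin{enumerate}
\item If $\OO_q(U)\otimes R=0$ for all $q$ and all admissible $U$, then
$\NN\otimes R=0$. In particular, the vanishing of these groups $\OO_q(U)$ implies
completeness.
\item The converse of the first assertion holds if $(d-1)!$ is invertible in $R$.
\item Assigning to $v_1\wedge\dots\wedge v_d$ the oriented parallelepiped spanned by
$v_1,\dots,v_d$ defines a homomorphism $\OO_d(\R^d)\to\NN$ whose kernel is a torsion
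group. For $d=2$ it is an isomorphism.
\item Suppose that $\OO_q(U)=0$ for all $q<d$ and all admissible $U$, and let
$P\in\P^d$. Then $H_\Phi(P,L)=0$ for all $r$-flags with $r<d$, if and only if $P$ is
congruent modulo $\equiv$ to an integer combination of parallelepipeds spanned by
vectors from $L$.
\end{enumerate}
\end{thm}

Thus the vanishing of the obstruction groups is equivalent to completeness for
all subgroups of the plane, and for all $\Q$-subspaces of $\R^d$. Taking $R=\Q$, we
also obtain for every $L$ a necessary and sufficient condition for the Hadwiger
functionals to separate polytopes as well as all the real-valued additive
invariants do. For a lattice all the groups $K^q(W)$ are zero, and (iv) reduces
to the characterization of multi-tiling in \cite[Theorem 4.1]{LL19}.

We do not know whether the restriction on $R$ in (ii) can be dropped when
$d\geq3$. In Section \ref{secRem} we give group-valued invariants which are
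complete for every subgroup, with no such restriction.

\subsection{}
The proof in \cite{LL19} uses Fourier analysis on $\R^d/L$. Ours begins by deforming
any polytope, in a way that commutes with $L$, to a chain with vertices in $L$.
Such chains are then studied by adapting Dupont's homological treatment of the
case $L=\R^d$ \cite{Dup82,Dup01}, from which we take the use of the Tits building
and of dilations. For finitely many directions of faces, groups like $\OO_2(\R^2)$
and their torsion appear in the cohomology of cut-and-project patterns
\cite{FHK02,GHK13}.

% =========================================================

\section{Examples}

Here we apply Theorem \ref{thmMain} to particular groups. This will prove
Theorem \ref{thmPos}(iii) and Theorems \ref{thmNeg} and \ref{thmBRS}.

\subsection{}\label{secGen}
Let $L$ be as in Theorem \ref{thmPos}(iii). The hypothesis says that the map
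$\Lambda^d\Z^n\to\Lambda^d\R^d$ induced by the matrix is injective. If $q\leq d$, any
nonzero element of $\Lambda^q\Z^n$ has a nonzero product with some $d-q$ basis
vectors. Hence $\Lambda^q\Z^n\to\Lambda^q\R^d$ is injective too. In particular
$L\cong\Z^n$. Each $L_W$ is a direct summand of $L$, so $K^q(W)=0$ for $q\leq d$. All
the obstruction groups therefore vanish, and Theorem \ref{thmPos}(iii) follows.

\subsection{}
The group $L=\Z\alpha+\Z^d$ is of this type, since its minors are
$\pm1,\pm\alpha_1,\dots,\pm\alpha_d$.

\begin{proof}[Proof of Theorem \ref{thmBRS}]
Only sufficiency needs a proof. By Theorem \ref{thmMain}(iv), $\chi_A$ is an
integer combination of parallelepipeds spanned by vectors from $L$, and of
functions $\chi_{B+\lam}-\chi_B$ with $\lam\in L$. Such parallelepipeds are bounded
remainder sets \cite[Theorem 1]{GL15}. The discrepancy of $\chi_{B+\lam}-\chi_B$ is
a telescoping sum, so it is bounded as well.
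\end{proof}

The next statement was proved for $d\leq3$ in \cite{GL15}.

\begin{corollary}
A convex polytope in $\R^d$ with vertices in $\Z\alpha+\Z^d$ is a bounded remainder
set if and only if it and all its facets are centrally symmetric.
\end{corollary}

\begin{proof}
The symmetry is necessary by \cite[Theorem 4]{GL15}. When it holds, opposite
facets are translates of each other by a difference of two vertices, and the
polytope lies on opposite sides of them. Their contributions to $H_\Phi$ cancel
whenever $r<d$.
\end{proof}

\subsection{}
We next use a relation between minors which does not come from a linear
dependence.

\begin{proof}[Proof of Theorem \ref{thmNeg}(i)]
Let $a=(a_{ij})$ be a real $d\times(n-d)$ matrix such that
$a_{11}a_{22}-a_{12}a_{21}=1$, while the entries other than $a_{11}$ are
algebraically independent. Let $L$ be generated by the standard basis
$e_1,\dots,e_d$ and the columns $a_1,\dots,a_{n-d}$. For the moment regard these $n$
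vectors as a formal basis of $\Z^n$. Up to sign, the determinant takes the basis
of $\Lambda^d\Z^n$ to the minors of $a$ of all orders, including the empty minor $1$.

As polynomials in variables $x_{ij}$, different minors have no monomial in common.
Suppose that a rational combination $g$ of them vanishes at $a$. Then
\[
g=(x_{11}x_{22}-x_{12}x_{21}-1)\,h
\]
for some polynomial $h$. Since $g$ has degree at most one in each row and in each
column, $h$ does not involve the first two rows or columns. If $h$ contained a
nonconstant monomial $m$, then $g$ would contain $x_{11}x_{22}m$, and with it the
whole minor to which this monomial belongs. That minor involves a variable
$x_{1j}$ with $j>2$, which is impossible. So $h$ is constant, and the kernel of the
determinant on $\Lambda^d\Z^n$ is generated by
\[
\xi=(e_1\wedge e_2-a_1\wedge a_2)\wedge e_3\wedge\dots\wedge e_d.
\]

No nonzero multiple of $\xi$ is a product of $d$ vectors. Hence any $d$ independent
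elements of $\Z^n$ have linearly independent images in $\R^d$. It follows that
$L\cong\Z^n$, that $\rank L_W<d$ for every hyperplane $W$, and that
$\OO_d(\R^d)=\Z\xi$. Also $L$ is dense, since otherwise some hyperplane would have
$\rank L_W\geq n-1$ (see Section \ref{secND}). By Theorem \ref{thmMain}(iii), the unit
cube and the parallelepiped spanned by $a_1,a_2,e_3,\dots,e_d$ differ by a nonzero
element of $\NN$.
\end{proof}

These parallelepipeds are fundamental domains of two lattices in $L$ with the
same covolume. A polytope that is a fundamental domain of both lattices would be
$L$-equidecomposable with each parallelepiped, so there is no such polytope. A
bounded measurable common fundamental domain always exists \cite{GK25}.

\subsection{}
In the plane, Theorem \ref{thmMain}(iii) gives a simple criterion.

\begin{corollary}
The Hadwiger functionals are complete for a subgroup $L\subset\R^2$ if and only if
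the kernel of $\det:\Lambda^2_\Z L\to\R$ is generated by the products $v\wedge w$ of
parallel vectors from $L$.
\end{corollary}

For instance, let $L=S^2$, where $S$ is any subring of $\R$ containing $1$. Modulo
the products of parallel vectors we have $v\wedge sv=0$ for $s\in S$, and by
polarization $sv\wedge w=v\wedge sw$. Every element therefore reduces to one of the
form $e_1\wedge se_2$, whose determinant is $s$. So the functionals are complete for $S^2$.

\subsection{}
Our last example shows that $\NN$ can be any finite cyclic group.

\begin{proof}[Proof of Theorem \ref{thmNeg}(ii)]
Fix $m\geq2$, and let $L\subset\R^2$ have the basis
\[
u_1=(1,0),\quad u_2=(\sqrt2,0),\quad w_1=\tfrac1m(1,1),\quad w_2=\tfrac1m(\sqrt2,\sqrt3).
\]
Since $1,\sqrt2,\sqrt3,\sqrt6$ are independent over $\Q$, the group $K^2(\R^2)$ has the basis
\[
\xi=u_1\wedge u_2,\qquad\eta=m\,w_1\wedge w_2-u_1\wedge w_2+u_2\wedge w_1.
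\]
An element of $\Lambda^2\Z^4$ is a product of two vectors exactly when its square
is zero. As
\[
(x\xi+y\eta)\wedge(x\xi+y\eta)=2y(mx-y)\,u_1\wedge u_2\wedge w_1\wedge w_2,
\]
the products of parallel vectors generate $\Z\xi+m\Z\eta$. Hence $\NN\cong\Z/m\Z$.
Every real-valued additive invariant vanishes on this group, which proves the
assertion for $d=2$. For $d>2$ take $L\times\Z^{d-2}$. By Proposition
\ref{propRed}(ii) below, its group $\NN$ contains $\Z/m\Z$.
\end{proof}

% =========================================================

\section{Preliminaries}

\subsection{Notation}
A \emph{flat} $E$ is an affine subspace. We write $\vec E$ for the parallel linear
subspace, and $L_E=L\cap\vec E$. Translation by $\lam$ is denoted by $\tau_\lam$. A
tuple of points is \emph{degenerate} if it is affinely dependent.

\subsection{Polyhedral chains}
Let $\P(E)$ be the oriented polytope group of a flat $E$. An orientation of $E$
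identifies it with the polytope group of $E$, and the opposite orientation changes
the identification by a sign. If $E$ is a point then $\P(E)=\Z$. The group of
\emph{polyhedral $r$-chains} is $\CC_r=\bigoplus_{\dim E=r}\P(E)$. It is generated by
the oriented simplices $[x_0,\dots,x_r]$, where a degenerate tuple represents zero.
We write $\CC_r(X)$ for the subgroup generated by simplices with vertices in a set $X$.

We use the standard properties of these chains, see \cite{Whi57}. The boundary
operator satisfies $\partial^2=0$, and is given by the usual alternating sum, also
on degenerate tuples. If $\dim E\geq1$, every $P\in\P(E)$ is the cone over
$\partial P$ from any point of $E$. The image of $P\times Q$ under addition of vectors
is an associative product $P\cdot Q$, with
\[
\partial(P\cdot Q)=\partial P\cdot Q+(-1)^rP\cdot\partial Q\qquad(P\in\CC_r).
\]
A product of simplices can be triangulated without new vertices, so
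$\CC_r(X)\cdot\CC_s(X')\subset\CC_{r+s}(X+X')$.

If a point $p(I)$ is given for each $I\subset\{1,\dots,k\}$, the \emph{cube} with
these vertices is the chain
\begin{equation}\label{eqCube}
\square(p)=\sum_{\pi}\operatorname{sgn}(\pi)\,
\big[p(\emptyset),p(\{\pi(1)\}),\dots,p(\{\pi(1),\dots,\pi(k)\})\big],
\end{equation}
where $\pi$ runs over the permutations. It is the piecewise affine image of
$[0,1]^k$ with its standard triangulation. Hence
\[
\partial\square(p)=\sum_{i=1}^k(-1)^i\big(\square(p|_{i\notin I})-\square(p|_{i\in I})\big).
\]
If $p$ is the sum of a function $p'$ of the first $j$ coordinates and a function
$p''$ of the remaining ones, then $\square(p)=\square(p')\cdot\square(p'')$.

\subsection{Flags}
An \emph{$r$-flag in $E$} is a sequence of flats $\Phi=(V_r\subset\dots\subset V_n=E)$
with $\dim V_j=j$. Let $\partial_\Phi:\P(E)\to\P(V_r)$ be obtained by repeatedly
taking the boundary and keeping its component in the next smaller flat of $\Phi$.
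For a given $P$, only finitely many of the chains $\partial_\Phi P$ are nonzero.

Let $\Pb(E)$ be the quotient of $\P(E)$ by the elements $\tau_\lam Q-Q$, $\lam\in L_E$.
The formula
\[
D_\Phi P=\sum_{\lam\in L_E/L_{V_r}}\partial_\Phi(\tau_\lam P)
\]
defines a homomorphism $D_\Phi:\Pb(E)\to\Pb(V_r)$. If $\Theta$ is a flag in $V_r$, then
the concatenated flag satisfies $D_{\Theta\Phi}=D_\Theta D_\Phi$.

If $A$ is convex and has faces $F_j$ spanning the flats $V_j$, then
$\partial_\Phi\chi_A=\eps_r\cdots\eps_{d-1}\chi_{F_r}$, for an orientation of $V_r$
determined by the chosen positive sides. Otherwise $\partial_\Phi\chi_A=0$. We may
therefore forget the positive sides, and write
\[
H_\Phi(P)=\vol(D_\Phi P),\qquad
\vol[x_0,\dots,x_r]=\frac1{r!}(x_1-x_0)\wedge\dots\wedge(x_r-x_0),
\]
with values in the one-dimensional space $\Lambda^r_\R\vec V_r$.

Let $\NN(E)\subset\Pb(E)$ be the common kernel of the functionals $H_\Phi$ of all
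flags in $E$. Then $\NN=\NN(\R^d)$, and $\NN(E)\cong\NN(\vec E)$ by translation. The
rule for concatenation gives, for an $r$-flag $\Phi$,
\begin{equation}\label{eqFace}
D_\Phi P\in\NN(V_r)\quad\text{if }H_\Psi(P)=0\text{ for all $s$-flags $\Psi$ with }s\leq r.
\end{equation}

\subsection{Subgroups that are not dense}\label{secND}
If $L$ is not dense, some nonzero linear functional is integer-valued on $L$. We can
then choose linear coordinates $(x,s)\in\R^{d-1}\times\R$ such that, with
$\Pi=\{s=0\}$,
\begin{equation}\label{eqND}
L=L_\Pi\times\{0\}\qquad\text{or}\qquad L=L_\Pi\times\Z.
\end{equation}

% =========================================================

\section{Cancellation}

\subsection{}
For nonnegative $f,g\in\P^d$, write $f\sim g$ if
\[
f=\sum u_j,\qquad g=\sum\tau_{\lam_j}u_j
\]
for finitely many nonnegative $u_j\in\P^d$ and $\lam_j\in L$. Two decompositions of a
function into nonnegative summands have a common refinement, so this is an
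equivalence relation. It respects sums, and for indicator functions it is
$L$-equidecomposability. Clearly $f\sim g$ implies $f\equiv g$. Theorem
\ref{thmCanc} thus follows from the next statement.

\begin{prop}\label{propCanc}
If $f,g\in\P^d$ are nonnegative and $f\equiv g$, then $f\sim g$.
\end{prop}

We prove it for all $L$ by induction on $d$. The case $d=0$ is trivial.

\subsection{}
Suppose first that $L$ is dense. Here we follow Zylev. The group $L$ contains
lattices with cells of arbitrarily small diameter. If $u,v\geq0$ and $\int u<\int v$,
then for a fine enough lattice $u$ is dominated by a sum of indicators of cells,
and $v$ dominates a sum of equally many. Hence $v\sim u+u'$ for some $u'\geq0$.

Write $f-g=\sum(\tau_{\lam_j}u_j-u_j)$. Replacing $(u_j,\lam_j)$ by
$(-\tau_{\lam_j}u_j,-\lam_j)$ on the negative parts, we may take $u_j\geq0$. Then
$f+h\sim g+h$, where $h=\sum u_j$. We may assume $f\neq0$. We may also assume
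$2\int h<\int f$, since $h$ can be split into small summands to be cancelled one at a time.

By refinement, $f=f_1+f_2$, $g=g_1+g_2$ and $h=h_1+h_2$, where
\[
f_1\sim g_1,\qquad h_1\sim g_2,\qquad f_2+h_2\sim h.
\]
In particular $f_2+h_2\sim g_2+h_2$. Since $\int f_1\geq\int f-\int h>\int h_2$, we have
$f_1\sim h_2+u$ for some $u\geq0$. Therefore
\[
f\sim u+h_2+f_2\sim u+h_2+g_2\sim g.
\]

\subsection{}
Now let $L$ be as in \eqref{eqND}. In the second case we replace $f$ by the
equivalent function $\1_{[0,1]}(s)\sum_{j\in\Z}f(x,s+j)$, and likewise for $g$. The
new functions are congruent with respect to $L_\Pi$. So we may assume $L\subset\Pi$.

Restriction to a slab $a\leq s\leq b$ now preserves both $\sim$ and $\equiv$. By
compactness, it suffices to prove equivalence on some thin slab on each side of
every level $s=s_0$. By symmetry we need only consider the side $s\geq0$ of the
level $s=0$.

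For $-1\leq k\leq d-1$, let $I_k$ be the group of functions in $\P^d$ that are
supported in $\{s\geq0\}$, and whose support meets $\Pi$ in a set of dimension at
most $k$. For $k=-1$ this means that the support misses $\Pi$. Applying the next
lemma for $k=d-1,\dots,0$ leaves remainders that vanish near $\Pi$, and so finishes
the proof of Proposition \ref{propCanc}.

\begin{lem}
Let $0\leq k\leq d-1$, and let $f,g\in I_k$ be nonnegative with $f\equiv g$. Then
$f\sim w+f'$ and $g\sim w+g'$, where $w\in I_k$ and $f',g'\in I_{k-1}$ are nonnegative.
In particular $f'\equiv g'$.
\end{lem}

\begin{proof}
For a $k$-dimensional flat $F\subset\Pi$, let $Y=\vec F^\perp\cap\{s=1\}$, a flat of
dimension $m=d-1-k$. The \emph{germ} of $u\in I_k$ along $F$ is the function
\[
u_F(z,y)=\lim_{t\to0+}u(z+ty),
\]
defined for almost every $(z,y)\in F\times Y$.

Each $u\in I_k$ is an integer combination of convex polytopes with disjoint
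interiors, whose indicators lie in $I_k$. For such a polytope $C$, the germ along $F$
is zero unless the face $G=C\cap\Pi$ spans $F$. In that case the germ is
$\chi_{G\times G'}$, where $G'$ is the section by $Y$ of the tangent cone of $C$ along
$G$. This section is an $m$-dimensional convex polytope, because the cone meets $\Pi$
only in $\vec F$. Every such product $G\times G'$ occurs, namely for
$C=G+\operatorname{conv}(\{0\}\cup G')$. The map $u\mapsto(u_F)_F$ is additive, it
commutes with minima and with translations by $L$, and its kernel is $I_{k-1}$.

Write $f$ and $g$ as sums of indicators of convex polytopes. After translating the
summands by vectors from $L$, we may assume that no two distinct flats $F$ which
carry a nonzero germ of $f$ or $g$ are $L$-translates of each other. Fix one of
these flats, and put $u=f-g$. Let $\varphi(y)\in\Pb(F)$ be the class of $u_F(\cdot,y)$.
This is a finite combination of indicators of polytopes in $Y$, with coefficients
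in $\Pb(F)$. We claim that $\varphi=0$ a.e.

Let $\Theta=(Y_0\subset\dots\subset Y_m=Y)$ be a $0$-flag in $Y$, and let $\Phi$ be the $k$-flag
\[
F\subset F+\spn Y_0\subset\dots\subset F+\spn Y_m=\R^d.
\]
For $C$ as above, the faces of $C$ that strictly contain $G$ correspond to the
nonempty faces of $G'$. So $\partial_\Phi\chi_C=\pm\omega_\Theta(G')\chi_G$, with a sign
independent of $C$. If the germ of $C$ along $F$ is zero then $\partial_\Phi\chi_C=0$.
By our normalization the other $L$-translates of $\Phi$ contribute nothing to $D_\Phi u$. Hence
\[
\omega_\Theta(\varphi)=\pm D_\Phi u=0
\]
for every $\Theta$. But a combination of indicators of polytopes, with coefficients
in any abelian group, vanishes if all its weights $\omega_\Theta$ at $0$-flags do. This is
trivial in dimension zero. In positive dimension, induction shows that its jump
across every hyperplane is zero, so it is constant, and it has bounded support.
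This proves the claim.

Cut the relevant bounded part of $Y$ into convex polytopes on which $f_F(\cdot,y)$ and
$g_F(\cdot,y)$ do not depend on $y$. On each of them apply Proposition \ref{propCanc}
in dimension $k<d$, with the group $L_F$. We obtain
\[
f_F=\sum\chi_{G_j\times G'_j},\qquad g_F=\sum\chi_{(G_j+\lam_j)\times G'_j},\qquad\lam_j\in L_F.
\]
Realize each product as a germ, and do this for every $F$. This gives nonnegative
$u_1,\dots,u_N\in I_k$ such that $f=\sum u_j$ and $g=\sum\tau_{\lam_j}u_j$ modulo
$I_{k-1}$. Define successively
\[
w_j=\min\Big\{u_j,\ f-\sum_{i<j}w_i,\ \tau_{-\lam_j}\Big(g-\sum_{i<j}\tau_{\lam_i}w_i\Big)\Big\}.
\]
By induction on $j$, the function $w_j$ is nonnegative and has the same germs as
$u_j$. The lemma holds with $w=\sum w_j$, $f'=f-w$ and $g'=g-\sum\tau_{\lam_j}w_j$.
\end{proof}

% =========================================================

\section{Proof of main result}

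\subsection{}
We start by moving vertices into $L$. For every flat $E$ choose an $L_E$-orbit
$X_E\subset E$, in such a way that $X_{E+\lam}=X_E+\lam$ for $\lam\in L$, and $X_E=E\cap L$
whenever $E$ meets $L$. For every pair of flats $E\subsetneq F$ choose $v(E,F)\in\vec F$ with
\[
X_E+v(E,F)\subset X_F.
\]
We require that $v(E+\lam,F+\lam)=v(E,F)$ for $\lam\in L$, and that $v(E,F)=0$ if $E$
meets $L$. It suffices to make one choice in each $L$-orbit of flats or of pairs.

Let $\sigma=(E_0,\dots,E_k)$ be a strictly increasing sequence of flats, whose
dimensions need not be consecutive. For $I=\{i_1<\dots<i_m\}\subset\{1,\dots,k\}$ put
\[
p(I)=v(E_0,E_{i_1})+v(E_{i_1},E_{i_2})+\dots+v(E_{i_{m-1}},E_{i_m}),\qquad p(\emptyset)=0.
\]
Let $c_\sigma=\square(p)$, a $k$-chain in $\vec E_k$. For $k=0$ it is the unit $[0]$. For
$k\geq1$ let $b_\sigma$ be the face $k\in I$ of this cube. Each vertex of $b_\sigma$
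translates $X_{E_0}$ into $X_{E_k}$. On the face $i\in I$, the function $p$ is the sum of
the functions attached to $\sigma_{\leq i}=(E_0,\dots,E_i)$ and
$\sigma_{\geq i}=(E_i,\dots,E_k)$. Hence
\begin{equation}\label{eqdc}
\partial c_\sigma=\sum_{i=1}^k(-1)^i
\big(c_{\sigma\setminus E_i}-b_{\sigma_{\leq i}}\cdot c_{\sigma_{\geq i}}\big).
\end{equation}
Note also that $c_\sigma=0$ if $k\geq1$ and $E_0$ meets $L$.

We define homomorphisms $\rho_E:\P(E)\to\P(E)$, by recursion on $\dim E$, through the identity
\begin{equation}\label{eqDec}
P=\sum_\Phi Q_\Phi\cdot c_\Phi,\qquad
Q_\Phi=(-1)^{\dim E_1+\dots+\dim E_k}\,\rho_{E_0}(\partial_\Phi P).
\end{equation}
Here $\Phi=(E_0,\dots,E_k)$ runs over all flags in $E$, so $E_k=E$ and the dimensions are
consecutive. The term with $k=0$ is $\rho_E(P)$, and the other terms involve only
smaller flats. For example, if $E$ is a line then
$\rho_E[x,y]=[x+v(x,E),\,y+v(y,E)]$.

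\begin{lem}\label{lemDef}
Let $n=\dim E$. Then $\rho_E$ takes values in $\CC_n(X_E)$, and
$\rho_{E+\lam}\tau_\lam=\tau_\lam\rho_E$ for $\lam\in L$. Moreover $\rho_E$ is the identity on
$\CC_n(E\cap L)$.
\end{lem}

\begin{proof}
The second assertion follows from the invariance of our choices. If
$P\in\CC_n(E\cap L)$ then $\partial_\Phi P=0$ unless $E_0$ meets $L$, which gives the third.

The first assertion is trivial for $n=0$. For $n\geq1$ we prove it by induction,
together with the formula
\begin{equation}\label{eqdrho}
\partial\rho_E(P)=(-1)^n\sum_{\Phi:\,k\geq1}Q_\Phi\cdot b_\Phi.
\end{equation}
Take the boundary of \eqref{eqDec}. Below all sums are over flags with $k\geq1$, and
$r=n-k$ is the dimension of $E_0$. Formula \eqref{eqdrho} for the smaller flats gives
\[
\sum_\Phi\partial Q_\Phi\cdot c_\Phi
=\sum_\Phi\sum_{i=1}^{k-1}(-1)^{r+i}\,Q_\Phi\cdot b_{\Phi_{\leq i}}\cdot c_{\Phi_{\geq i}},
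\]
while \eqref{eqdc} gives
\[
\sum_\Phi(-1)^rQ_\Phi\cdot\partial c_\Phi
=\sum_\Phi\sum_{i=1}^{k}(-1)^{r+i}\,Q_\Phi\cdot
\big(c_{\Phi\setminus E_i}-b_{\Phi_{\leq i}}\cdot c_{\Phi_{\geq i}}\big).
\]
When these are added, the terms containing $b_{\Phi_{\leq i}}$ with $i<k$ cancel. The terms
$Q_\Phi\cdot c_{\Phi\setminus E_i}$ with $i<k$ vanish after summation over $E_i$, because
$\partial^2=0$. We are left with
\[
\partial P=\partial\rho_E(P)+(-1)^n\sum_\Phi Q_\Phi\cdot(c_{\Phi\setminus E}-b_\Phi).
\]
Applying \eqref{eqDec} to the components of $\partial P$ shows that
$(-1)^n\sum Q_\Phi\cdot c_{\Phi\setminus E}=\partial P$. This proves \eqref{eqdrho}.

By induction $Q_\Phi\in\CC_r(X_{E_0})$, so the right side of \eqref{eqdrho} belongs to
$\CC_{n-1}(X_E)$. The chain $\rho_E(P)$ is the cone over it from a point of $X_E$, and hence
lies in $\CC_n(X_E)$.
\end{proof}

Collecting the flags in \eqref{eqDec} into $L_E$-orbits, we obtain in $\Pb(E)$ the identity
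\begin{equation}\label{eqKey}
P=\rho_E(P)+\sum_\Phi\pm\,\rho_{E_0}(D_\Phi P)\cdot c_\Phi.
\end{equation}
The sum contains one flag from each orbit for which $k\geq1$ and $E_0\cap L=\emptyset$.

\subsection{}
For a linear subspace $U$ of dimension $n$, let $\SL(U)$ be the image of $\CC_n(L_U)$ in
$\Pb(U)$, and put $\NN_0(U)=\NN(U)\cap\SL(U)$. In what follows $R$ is a subring of $\Q$, so
tensoring with $R$ is exact.

\begin{prop}\label{propRed}
\textup{(i)} Suppose that $\NN_0(U)\otimes R=0$ for every admissible $U\neq\R^d$. If
$P\in\Pb(\R^d)$ and $H_\Phi(P)=0$ for all $r$-flags with $r<d$, then
$P\otimes1\in\SL(\R^d)\otimes R$.

\textup{(ii)} If $U$ is admissible, then $\NN(U)$ embeds in $\NN$.
\end{prop}

\begin{proof}
(i) We first show, by induction on $\dim U$, that $\NN(U)\otimes R=0$ whenever
$U+L\neq\R^d$. This condition passes to subspaces of $U$. If $P\in\NN(U)$, then by
\eqref{eqFace} and the inductive hypothesis the sum in \eqref{eqKey} vanishes after
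tensoring with $R$. So $P\otimes1$ lies in $\NN_0(U)\otimes R=0$.

Now apply \eqref{eqKey} with $E=\R^d$. A flat $E_0$ that misses $L$ satisfies
$\vec E_0+L\neq\R^d$, so again the sum vanishes after tensoring with $R$.

(ii) Let $U\neq\R^d$, and choose $w_1\notin U+L$. Extend it to a basis $w_1,\dots,w_m$ of a
complement of $U$, and let $\Delta=[0,w_1,\dots,w_m]$. The map $P\mapsto P\cdot\Delta$ takes
$\Pb(U)$ to $\Pb(\R^d)$.

The faces of a product of convex polytopes are the products of their faces. Thus for
any flag $\Psi$, the function $P\mapsto\omega_\Psi(P\cdot\Delta)$ is either zero, or a constant
multiple of $\omega_\Theta(P)$, where $\Theta$ is the flag in $U$ formed by the projections of
the flats of $\Psi$. Translating $\Psi$ by a vector of $L_U$ translates $\Theta$ and keeps the
constant. Splitting an $L$-orbit of flags into $L_U$-orbits, we see that $P\in\NN(U)$
implies $P\cdot\Delta\in\NN$.

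Finally, let $\Phi$ be the flag with flats $U+\spn(w_1,\dots,w_j)$, $0\leq j\leq m$. A simplex
has no two distinct parallel faces of the same positive dimension. So the only
translates of $\Phi$ that can contribute to $D_\Phi(P\cdot\Delta)$ are $\Phi$ and $\Phi+w_1$. The
latter is not an $L$-translate of $\Phi$. Hence $D_\Phi(P\cdot\Delta)=\pm P$, and the map is injective.
\end{proof}

\subsection{}
We next describe $\SL(U)$ algebraically. Let $T_q(W)$ be the free abelian group on the
$(q+1)$-tuples of points of $L_W$, taken up to translation. With the alternating boundary
$\partial$, this is the standard complex for the homology of the group $L_W$. Since $L_W$ is
torsion-free and abelian, its $q$-th homology is naturally $\Lambda^q_\Z L_W$
\cite[Theorem V.6.4]{Bro82}. The element $v_1\wedge\dots\wedge v_q$ is represented by the sum
\eqref{eqCube} with $p(I)=\sum_{i\in I}v_i$, that is, by a triangulated parallelepiped.

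\begin{lem}\label{lemPres}
Let $n=\dim U$. The kernel of the natural surjection $T_n(U)\to\SL(U)$ is generated by the
degenerate tuples and by $\partial T_{n+1}(U)$.
\end{lem}

\begin{proof}
These elements clearly lie in the kernel. Conversely, suppose that $P\in\CC_n(L_U)$ is a sum
of terms $\tau_\lam Q-Q$ with $\lam\in L_U$. Applying $\rho_U$, we may take each $Q$ in
$\CC_n(L_U)$. So it suffices to prove the following, for any subset $X$ of an
$n$-dimensional flat: a formal combination $t$ of $(n+1)$-tuples from $X$ which represents
the zero chain is a combination of degenerate tuples and formal boundaries, all with
entries in $X$.

This is clear for $n=0$. For $n\geq1$ fix $x\in X$, and let $x*{}$ denote insertion of $x$ as the
first entry. Then $t=\partial(x*t)+x*\partial t$. Sort the nondegenerate terms of $\partial t$
by the hyperplane that they span. Each of the resulting sums represents the zero chain.
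By induction it equals $\partial t'$ up to degenerate tuples, where $t'$ consists of
$(n+1)$-tuples in that hyperplane. These are degenerate, and
$x*\partial t'=t'-\partial(x*t')$. Since $x*{}$ preserves degeneracy, the claim follows.
\end{proof}

\subsection{}
Fix $U$ of dimension $n$. In the notation of Section \ref{secObs}, consider the double complex
\[
X^{r,q}=Z^r(U;T_q),\qquad0\leq r\leq n,\quad q\geq0,
\]
with the commuting differentials $\delta$ and $\partial$. Its total complex is graded by $q-r$,
and has the differential $\partial-(-1)^{q-r}\delta$. A cycle of degree zero is a sequence
$t=(t_0,\dots,t_n)$ with $t_r\in X^{r,r}$ and $\partial t_r=\delta t_{r-1}$. Note that $t_n\in T_n(U)$.

On $\SL(U)$, the functional $H_\Phi$ vanishes unless the smallest flat of $\Phi$ meets $L$. So
it suffices to consider flags of linear subspaces.

\begin{lem}\label{lemTot}
Sending $t$ to the class $P$ of $t_n$ identifies the degree zero homology of the total complex
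with $\SL(U)$. For every linear $r$-flag $\Phi$ in $U$,
\begin{equation}\label{eqH}
H_\Phi(P)=\vol\big(t_r(\Phi)\big).
\end{equation}
\end{lem}

\begin{proof}
For fixed $q$, the complex $(X^{\bullet,q},\delta)$ is a direct sum over the tuples
$(0,x_1,\dots,x_q)$ in $L_U$. If $S$ is the span of such a tuple, its summand consists of the
integer-valued functions satisfying \eqref{eqZ} on flags with $W_r\supset S$. For $S=U$ this is a
single copy of $\Z$, at $r=n$. We claim that for $S\neq U$ the summand is exact.

Let $\xi$ be an element of degree $r$ in it, with $\delta\xi=0$. If $r\leq\dim S$ this forces $\xi=0$.
Otherwise, consider the poset of proper subspaces of $U$ that contain $S$ and have dimension
at least $r-1$. Then $\xi$ is a reduced $(n-r-1)$-cycle of its order complex. Choose a hyperplane
$W'\supset S$ of $U$ that contains none of the finitely many subspaces occurring in $\xi$. On these
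subspaces, the relations $W\supset W\cap W'\subset W'$ give a homotopy from the inclusion to a
constant map. So $\xi$ is the boundary of an $(n-r)$-chain $\eta$. This says precisely that $\eta$
satisfies \eqref{eqZ} in degree $r-1$ and that $\delta\eta=\xi$. The claim follows.

Hence the projection of the total complex onto the quotient of $T_\bullet(U)$ by the tuples that
do not span $U$ is an isomorphism on homology, with a shift of $n$ in the degree. The $n$-th
homology of this quotient is $\SL(U)$, by Lemma \ref{lemPres}.

For \eqref{eqH}, we show by descending induction on $r$ that $t_r(\Phi)$ represents $D_\Phi P$.
Suppose that this holds for $\Phi$, and let $W$ be a linear hyperplane in its smallest subspace.
Then $D_{(W,\Phi)}P$ is represented by those terms of
\[
\partial t_r(\Phi)=\sum_{W'}t_{r-1}(W',\Phi)
\]
which span a translate of $W$. They are exactly the nondegenerate terms of $t_{r-1}(W,\Phi)$.
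\end{proof}

\subsection{}
For a fixed $W_r=W\neq U$, condition \eqref{eqZ} describes the top-dimensional reduced cycles,
with coefficients in $M(W)$, of the order complex of proper nonzero subspaces of $U/W$. By the
Solomon--Tits theorem (see \cite{Qui73}), the reduced integral homology of this complex is
concentrated in the top dimension, where it is free. Hence $Z^r(U;M)$ is a direct sum of copies
of the groups $M(W)$, naturally in $M$. In particular it is an exact functor of $M$.

The finite filtration of the double complex by $r$ therefore gives a spectral sequence with
\[
\EE_1^{r,q}=Z^r(U;\Lambda^q),\qquad d_1=\pm\delta,\qquad
d_s:\EE_s^{r,q}\to\EE_s^{r+s,\,q+s-1},
\]
where $\Lambda^q$ stands for $W\mapsto\Lambda^q_\Z L_W$. Let $F^q\subset\SL(U)$ consist of the classes
of cycles with $t_r=0$ for all $r<q$. Then
\[
F^0=\SL(U),\qquad F^{n+1}=0,\qquad F^q/F^{q+1}=\EE_\infty^{q,q}.
\]
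The subgroup $F^n$ is the image of $\Lambda^n_\Z L_U$, so it is generated by parallelepipeds.

Let $P\in F^q$, and represent it by such a cycle $t$. Then $\partial t_q=0$. Passing to homology turns
$t_q$ into an element $\xi\in Z^q(U;\Lambda^q)$ with $\delta\xi=0$. We call its class in $\EE_2^{q,q}$ a
\emph{leading term} of $P$. If a leading term is zero, then $P\in F^{q+1}$.

Since $K^q(W)=\Lambda^q_\Z L_W$ when $\dim W=q-1$, the group $\OO_q(U)$ is the subgroup of
$\EE_2^{q,q}$ given by those $\xi$ all of whose values have zero volume. So \eqref{eqH} yields:

\begin{lem}\label{lemLead}
Let $P\in F^q$. Then $H_\Phi(P)=0$ for all $r$-flags with $r<q$. The same holds for all $q$-flags if
and only if a leading term of $P$ belongs to $\OO_q(U)$.
\end{lem}

The lemma remains true after tensoring with $R$.

If $n\geq1$, then $\EE_2^{0,q}=0$ for all $q$. Indeed $\EE_1^{0,q}=0$ for $q>0$, while $\delta$ is injective on
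$\EE_1^{0,0}$. So a differential $d_s$ with $s\geq2$ can be nonzero only if
\begin{equation}\label{eqRange}
2\leq s\leq n-1.
\end{equation}

\begin{prop}\label{propLin}
\textup{(i)} Let $m\leq n+1$, and suppose that $\OO_q(U)\otimes R=0$ for $q<m$. If $P\in\SL(U)\otimes R$
is annihilated by the functionals of all $r$-flags with $r<m$, then $P\in F^m\otimes R$. In particular,
for $m=n+1$ we get $\NN_0(U)\otimes R=0$.

\textup{(ii)} Let $R=\Q$, or let $R=\Z_{(p)}$ be the localization of $\Z$ at a prime $p\geq d$. Then
$\EE_2\otimes R=\EE_\infty\otimes R$. If moreover $\NN_0(U)\otimes R=0$, then $\OO_q(U)\otimes R=0$ for all $q$.
\end{prop}

\begin{proof}
(i) If $P\in F^q\otimes R$ and $q<m$, then by Lemma \ref{lemLead} its leading term is zero. So
$P\in F^{q+1}\otimes R$, and we continue by induction.

(ii) Take $k=2$ if $R=\Q$, and otherwise let $k$ be a primitive root modulo $p$. Then $k$ and the numbers
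$k^i-1$, $1\leq i\leq d-2$, are units of $R$. Multiplication of all the entries of a tuple by $k$ is an
endomorphism $\mu$ of the double complex. It acts on $\EE_s^{r,q}$, $s\geq1$, as multiplication by $k^q$.
As $d_s$ commutes with $\mu$, it is annihilated by $k^q(k^{s-1}-1)$. In the range \eqref{eqRange} this
number is a unit, which proves the first assertion.

Now let $x\in\OO_q(U)\otimes R$, where $2\leq q\leq n$. By the first assertion, $x$ is the leading term of some
$P\in F^q\otimes R$. By Lemma \ref{lemLead}, the functionals of $r$-flags with $r\leq q$ vanish on $P$. By
\eqref{eqH} we have $H_\Phi\circ\mu=k^rH_\Phi$ for every linear $r$-flag. Hence all the functionals vanish on
\[
P'=\prod_{j=q+1}^n(\mu-k^j)\,P,
\]
and so $P'=0$. On the other hand, the image of $P'$ in $(F^q/F^{q+1})\otimes R=\EE_2^{q,q}\otimes R$ is
$\prod_j(k^q-k^j)\,x$. Each factor is a unit, since $1\leq j-q\leq d-2$. Thus $x=0$.
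\end{proof}

\subsection{}
We now combine the two reductions. From here on, $F^q$ and $\EE_s$ refer to $U=\R^d$.

\begin{proof}[Proof of Theorem \ref{thmMain}]
(i) Proposition \ref{propLin}(i) gives $\NN_0(U)\otimes R=0$ for all admissible $U$. By Proposition
\ref{propRed}(i), $\NN\otimes R=\NN_0(\R^d)\otimes R=0$.

(ii) An $R$-module is zero if all its localizations at maximal ideals are zero. We may thus assume that
$R=\Q$, or $R=\Z_{(p)}$ with $p\geq d$. If $\NN\otimes R=0$, then $\NN_0(U)\otimes R=0$ for admissible $U$ by
Proposition \ref{propRed}(ii). It remains to apply Proposition \ref{propLin}(ii).

(iv) The combinations of parallelepipeds form the group $F^d$. On it the functionals with $r<d$ vanish, by
Lemma \ref{lemLead}. For the converse, the hypothesis gives $\NN_0(U)=0$ for admissible $U\neq\R^d$. So the
class of $P$ lies in $\SL(\R^d)$ by Proposition \ref{propRed}(i), and then in $F^d$ by Proposition
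\ref{propLin}(i) with $m=d$.

(iii) The map in question is the restriction to $\OO_d(\R^d)$ of the surjection
$\EE_2^{d,d}\to\EE_\infty^{d,d}=F^d$. By Lemma \ref{lemLead} its image is $\NN\cap F^d$. By Proposition
\ref{propLin}(ii) with $R=\Q$, its kernel is torsion. If $d=2$, the range \eqref{eqRange} is empty, so the
kernel is zero. The hypothesis of (iv) is then automatic, so $\NN\subset F^2$ and the map is onto.
\end{proof}

\subsection{}
For the two remaining cases of Theorem \ref{thmPos} we need one more lemma.

\begin{lem}\label{lemDense}
Suppose that $\NN(U)=0$ for every nonzero linear subspace $U$ in which $L_U$ is dense. Then $\NN=0$.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. We may assume that $L$ is not dense, and use the
coordinates \eqref{eqND}. Let $P\in\P^d$ represent an element of $\NN$. By induction $\NN(E)=0$ for all
hyperplanes $E$. So by \eqref{eqFace}, $\partial P$ is a sum of chains $\tau_\lam Q-Q$ with $\lam\in L$.

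Put $\theta(s)=0$ in the first case of \eqref{eqND}, and $\theta(s)=\lfloor s\rfloor$ in the second. Define
$h:\CC_{d-1}\to\P^d$ as follows. It is zero on hyperplanes parallel to the $s$-axis. If $E$ is the graph of an
affine function $a_E$, and $Q\in\P(E)$ projects to the function $u$ on $\Pi$, put
\[
(hQ)(x,s)=u(x)\big(\1_{\{s<a_E(x)\}}-\1_{\{s<\theta(a_E(x))\}}\big).
\]
The map $h$ commutes with $L$, and so $h\partial P\equiv0$.

Orient $\Pi$ so that the projection $u_E$ of the $E$-component of $\partial P$ is the value of $P$ just below $E$
minus its value just above. Then $P(x,s)=\sum_Eu_E(x)\1_{\{s<a_E(x)\}}$, and
\[
P\equiv P-h\partial P=\sum_Eu_E(x)\,\1_{\{s<\theta(a_E(x))\}}.
\]
The last function has bounded support, so in the first case it is zero. In the second case it is constant
in $s$ between consecutive integers, and is thus congruent to $Q\times[0,1]$ for some $Q\in\P(\Pi)$. For a flag
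$\Theta$ in $\Pi$, the functional of $\Theta\times\R$ takes on $Q\times[0,1]$ a nonzero constant multiple of the value
$H_\Theta(Q)$. Hence the class of $Q$ lies in $\NN(\Pi)=0$, and $P\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPos}]
Case (iii) was settled in Section \ref{secGen}. In case (ii), if $L_U$ is dense in $U$ then $L_U=U$. Then
$\NN(U)=0$ by completeness for the full translation group \cite{JT78,Sah79}, and Lemma \ref{lemDense} applies.

The hypothesis of (i) says that the kernel of $L\otimes\R\to\R^d$ has dimension at most one, so it passes to
subgroups. Let all the functionals vanish on $P\in\P^d$. Only finitely many flags have $\partial_\Phi P\neq0$.
Choose a finitely generated $L'\subset L$ under which any two of them that are $L$-translates remain
translates. Then $H_\Phi(P,L')=0$ for all $\Phi$. We may therefore assume that $L$ is finitely generated.

Let $L_U$ be dense in a subspace $U$ of dimension $n\geq1$. Then $L_U\cong\Z^{n+1}$. Every element of
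$\Lambda^n\Z^{n+1}$ is a product of $n$ vectors. If $K^n(U)\neq0$, some hyperplane $W\subset U$ would thus have
$\rank L_W\geq n$. The image of $L_U$ in $U/W$ would be cyclic, contrary to density. So $K^n(U)=0$, which
means that $L_U$ satisfies (iii) in $U$. Hence $\NN(U)=0$, and Lemma \ref{lemDense} finishes the proof.
\end{proof}

% =========================================================

\section{Remarks}\label{secRem}

\subsection{}
Theorem \ref{thmNeg}(ii) shows that a system of invariants which is complete for every $L$ cannot be
real-valued. One obtains such a system by replacing the volume of a face with its image under $\rho$. For an
$r$-flag $\Phi$ with smallest flat $V_r$, put
\[
\widetilde H_\Phi(A,L)=\rho_{V_r}(D_\Phi\chi_A).
\]
After translating $X_{V_r}$ to $L_{V_r}$, this is an element of $\SL(\vec V_r)$. Lemma \ref{lemPres} gives
generators and relations for this group in terms of $L$ alone.

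\begin{thm}
Let $L$ be any subgroup of $\R^d$. Two polytopes $A,B$ are $L$-equidecomposable if and only if
$\widetilde H_\Phi(A,L)=\widetilde H_\Phi(B,L)$ for all $r$-flags $\Phi$, $0\leq r\leq d$.
\end{thm}

\begin{proof}
By Lemma \ref{lemDef} the functionals $\widetilde H_\Phi$ are additive and $L$-invariant. If they all vanish on
$P=\chi_A-\chi_B$, then $P\equiv0$ by \eqref{eqKey}, and Theorem \ref{thmCanc} applies.
\end{proof}

\subsection{}
By Proposition \ref{propRed}, the Hadwiger functionals are complete for $L$ if and only if $\NN_0(U)=0$ for all
admissible $U$. This equivalence involves no restriction on torsion. The primes $p<d$ are excluded only in the
passage from $\NN_0(U)$ to the groups $\OO_q(U)$ in Proposition \ref{propLin}(ii). We leave open whether, for some
$d\geq3$, completeness can hold while one of these obstruction groups has nonzero $p$-torsion for such a prime.

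% =========================================================

\end{document}
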